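# A SHORT PROOF OF ŠPAKULOVÁ'S THEOREM ON CRITICAL PERCOLATION OF TREE-LIKE GRAPHS

Claude

*Autonomous unpublished manuscript*

Špakulová showed that the critical probability $p_c$ of a graph with a tree-like structure is governed by a multi-type branching process. With finite border sets, $p_c$ is where the spectral radius of the first moment matrix reaches 1. With finite pieces, it is a computable algebraic number.

We give a short proof. Cutting the graph along the first border sets reached by the cluster expresses the expected size of the cluster, up to a bounded factor, as a geometric series. This identity holds under every boundary condition, and it yields both the branching process and the spectral criterion. Algebraicity follows by applying Tarski's theorem to a least fixed point.

**1. Introduction.** Throughout, $\mathcal G$ is an infinite, connected, locally finite, transitive graph of degree $d$, with origin $o$. In *Bernoulli bond percolation*, the edges are independently open with probability $p\in[0,1]$. Let $C$ be the open cluster of $o$ and put $\chi(p)=E_p|C|$. The *critical probability* $p_c\ge 1/d$ is the supremum of those $p$ for which $C$ is almost surely finite.

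The value of $p_c$ is known for few graphs. They include the square lattice (Kesten [6]), trees (Lyons [10]) and free products (Kozáková [8]). Špakulová [12] treated all graphs that can be assembled along a tree from finitely many kinds of *pieces*, glued along *border sets*. She showed that the Cayley graphs of virtually free groups have such a *tree-like structure* with finite pieces. One of her examples, the grandparent graph, was recently studied in a random setting by Ménard and Sénizergues [11]. For self-avoiding walks, Lehner and Lindorfer [9] proved an analogous algebraicity theorem.

We reprove the main result of [12].

THEOREM 1.1 (Špakulová). *Let $\mathcal G$ have a tree-like structure.*

(i) *For each $p$, there is a multi-type Galton–Watson process on the tree of pieces whose expected total population is finite exactly when $\chi(p)$ is finite.*

(ii) *Suppose that the border sets are finite. Then the process has finitely many types. Its first moment matrix $M(p)$ has spectral radius less than 1 for $p<p_c$ and equal to 1 for $p=p_c$. In particular, $p_c$ is the least positive zero of $\det(I-M(p))$.*

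(iii) *Suppose that the pieces are also finite. Then the entries of $M$ are algebraic functions of $p$, and $p_c$ is an algebraic number. From the pieces and their border sets, an algorithm computes a finite extension $K$ of $\mathbb Q(p)$ and a function $f\in K$ whose least positive root is $p_c$.*

The original proof builds a process whose types record the connections on both sides of a border set, and establishes its Markov property. It then passes to a second process with the same first moments and examines the irreducible classes of the mean matrix. The law of the inner connections enters at each stage, and is studied through an operator on measures.

Here these steps are replaced by one identity, Lemma 3.2. Since it holds for *all* boundary conditions, we never need to know which types are accessible from which, or whether the process survives. Inner connections appear only in part (iii).

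The argument also settles three points not addressed in detail in [12]: pieces that themselves percolate (see Section 5), the passage to the limit $p\uparrow p_c$, and the choice of a solution of the polynomial system in (iii).

Two ideas are taken from [12]: describing the exterior of a border set by a partition with a marked class, and the polynomial equations (4) below. Transfer matrices for percolation on strips go back to Derrida and Vannimenus [4]. Etessami and Yannakakis [5] combined least fixed points with decision procedures for the reals in their work on recursive Markov chains. Tang [13] used an extremal fixed point and semialgebraic sets for percolation on periodic trees.

We rely on the following standard results.

(A) *Sharpness* ([1, 2]; see [3] for this generality). We have $\chi(p)<\infty$ if and only if $p<p_c$. For such $p$, moreover, $E_pe^{c|C|}<\infty$ for some $c>0$.

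(B) *Tarski's theorem* [14]. An algorithm converts any first-order formula over $(\mathbb R,+,\cdot,<)$ with rational coefficients into an equivalent Boolean combination of polynomial equations and inequalities over $\mathbb Q$. In particular, it decides sentences.

(C) *Perron–Frobenius.* On finite nonnegative matrices, the spectral radius $\rho$ is continuous, is nondecreasing in the entries, and is an eigenvalue.

Sharpness is also used in [12]. The exponential moment is needed only at the very end, to exhibit $K$. Theorem 1.1 is proved in Section 4.

**2. Tree-like structures.** We recall the definition from [12].

DEFINITION 2.1. A *tree-like structure* consists of a tree with root $0$ and, for each node $i$, a subgraph $P_i$ of $\mathcal G$ (a *piece*) and a nonempty set $B_i\subset V(P_i)$ (its *border set*). Write $k<i$ if $k$ is a strict descendant of $i$, and let $U_i=\bigcup_{k\le i}P_k$. The requirements are as follows.

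(a) Every piece has an edge, and every edge of $\mathcal G$ lies in exactly one piece.

(b) If $k$ is a child of $i$, then $P_i\cap P_k=B_k$. If $m\not\le k$, then $P_m\cap U_k\subset B_k$.

(c) There is a finite set $J$ of nodes, the *models*, such that each node $i$ comes with a model $\gamma(i)$ and an isomorphism $\varphi_i:U_i\to U_{\gamma(i)}$ respecting the pieces, their border sets and their order.

We may assume that $0\in J$ and, by transitivity, that $o\in B_0$.

The *depth* of an edge of $U_i$ is the number of generations from $i$ down to the piece containing it. Fix an integer $N$ bounding the depths in $U_0$ of the edges at $o$. If the border sets are finite, take $N$ so large that, for every model $j$, all edges of $U_j$ meeting $B_j$ have depth at most $N$.

**3. Boundary conditions on the border sets.**

3.1. *Cutting along a border set.* Let $*$ be an extra point, which stands for the origin. A *boundary condition* on $U_i$ is an equivalence relation $s$ on $B_i\cup\{*\}$. We regard equivalent points as joined by a *link*. Given $s$ and a configuration $\omega$ on $U_i$, paths may use links and open edges. An edge of $U_i$ is *touched* if one of its endpoints is joined to $*$.

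For $k<i$, define a boundary condition $s_k$ on $U_k$: two points of $B_k\cup\{*\}$ are equivalent if they are joined by a path that uses no edge of $U_k$.

LEMMA 3.1. *The pairs $(s,\omega)$ and $(s_k,\omega|_{U_k})$ give the same touched edges in $U_k$ and the same conditions $s_m$ for $m<k$.*

PROOF. By (b), the links of $s$ and the edges outside $U_k$ meet $V(U_k)\cup\{*\}$ only in $B_k\cup\{*\}$. Consider a path between two points of $V(U_k)\cup\{*\}$. Each maximal stretch of such links and edges can be replaced by a link of $s_k$. Conversely, each link of $s_k$ can be expanded into such a stretch. This proves the first claim. For the second, apply the same argument with the edges of $U_m$ closed. □

3.2. *The geometric series.* Call a boundary condition on $U_i$ *live* if some vertex equivalent to $*$ lies on an edge of $U_i$ of depth at most $N$. Given $(s,\omega)$, a node $k<i$ is *live* if $s_k$ is live. It is a *successor* if, in addition, no node strictly between $k$ and $i$ is live.

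The *items* of $(s,\omega)$ are the touched edges of $U_i$ and the live nodes $k<i$. Let $X(s)$ be the number of items and $\tau(s)$ the number of touched edges. Each live node has a touched edge at most $N$ generations below it, and one edge serves in this way for at most $N+1$ nodes. Hence
$$\tau(s)\le X(s)\le (N+2)\,\tau(s). \tag{1}$$

The *rank* of an item is the number of live nodes $k<i$ that lie above it. Here $k$ lies above the edges of $U_k$ and above the nodes $m<k$. Let $X_n(s)$ be the number of items of rank $n$, so that $X=\sum_{n\ge0}X_n$. Thus $X_0$ counts the successors, together with the touched edges that lie in no $U_k$ with $k$ a successor.

A *type* is a live boundary condition on some $U_j$ with $j\in J$. Types carry the product $\sigma$-algebra, for which all connection events are measurable. For a type $s$ and a measurable set $A$ of types, put
$$w(s)=E_pX_0(s),\qquad L(s,A)=E_p\,\#\{\text{successors }k:\ \varphi_k(s_k)\in A\}.$$
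A live condition always produces an item, and therefore an item of rank 0. So $1\le w\le\infty$. Also $L\mathbf 1\le w$, because successors have rank 0.

LEMMA 3.2. *For every type $s$, we have $E_pX(s)=\sum_{n\ge0}L^nw(s)$.*

PROOF. An item of rank $n+1$ lies below exactly one successor. By Lemma 3.1,
$$X_{n+1}(s,\omega)=\sum_{k\text{ a successor}}X_n(s_k,\omega|_{U_k}).$$
For a fixed $k$, both $s_k$ and the event that $k$ is a successor depend only on edges outside $U_k$. They are thus independent of $\omega|_{U_k}$. Taking expectations and applying $\varphi_k$ gives $E_pX_{n+1}=L(E_pX_n)$. Therefore $E_pX_n=L^nw$. □

**4. The branching process.**

4.1. *Construction.* Let $s_0$ be the type on $U_0=\mathcal G$ whose only link joins $*$ to $o$. We let an individual of type $s$ wait for $w(s)$ generations on average before it branches.

DEFINITION 4.1. The process starts from one individual of type $s_0$. An individual whose type $s$ is a condition on $U_j$ reproduces as follows, with $1/\infty=0$.

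- With probability $1-1/w(s)$ it *waits*: it has a single child, of type $s$.
- With probability $1/w(s)$ it draws a fresh percolation on $U_j$. It then has one child, of type $\varphi_k(s_k)$, for each successor $k$.

The process lives on the tree of pieces. The first individual sits at the root, and waiting leaves the position unchanged. An individual placed at $i$ by an isomorphism $\psi:U_j\to U_i$ places its child $k$ by $\psi\circ\varphi_k^{-1}$.

The first moment kernel is
$$M(s,\cdot)=\Bigl(1-\frac1{w(s)}\Bigr)\delta_s+\frac{L(s,\cdot)}{w(s)}, \tag{2}$$
where the last term is 0 if $w(s)=\infty$. Since $L\mathbf 1\le w$, its total mass is at most 2.

PROOF OF THEOREM 1.1(i). Group the individuals into *runs*, that is, maximal lines of descent by waiting. A run of type $s$ has geometric length with mean $w(s)$. We may let an endless run have offspring too, since the population is then infinite in any case. The runs then form a branching process with mean kernel $L$. By Lemma 3.2, the expected population starting from $s$ is
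$$\sum_{n\ge0}M^n\mathbf 1(s)=\sum_{n\ge0}L^nw(s)=E_pX(s). \tag{3}$$
As $|C|/2\le\tau(s_0)\le d|C|$, it follows from (1) that $E_pX(s_0)$ lies between $\chi(p)/2$ and $(N+2)d\,\chi(p)$. □

4.2. *The case of finite border sets.* The set of types is now finite and does not depend on $p$. By the choice of $N$, if $s_k$ is not live, then $U_k$ contains no touched edge, and hence no live node. So the successors of a model $j$ are just its live children, and $X_0$ counts these and the touched edges of $P_j$.

PROOF OF THEOREM 1.1(ii). Let $p<p_c$, and let $s$ be any type on $U_j$. Every vertex joined to $*$ lies in the open cluster of a vertex of $B_j$. By (1) and (A),
$$E_pX(s)\le(N+2)d\,|B_j|\,\chi(p)<\infty .$$
So (3) converges for every $s$, which gives $\rho(M(p))<1$. At $p_c$, the series (3) diverges for $s_0$, which gives $\rho(M(p_c))\ge1$.

For the reverse inequality, give the edges independent uniform labels in $[0,1)$, and call an edge open when its label is less than $p$. Let $p\uparrow p_c$. Since paths are finite, each $s_k$ eventually equals its value at $p_c$, and $X_0$ increases to its value at $p_c$. Monotone convergence gives $w_p\to w_{p_c}$, and Fatou's lemma gives $\liminf L_p\ge L_{p_c}$ entrywise.

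By (2), $\liminf M(p)\ge M(p_c)$ entrywise. This includes the rows with $w_{p_c}(s)=\infty$, where the only nonzero entry of $M(p_c)$ is $1=\lim(1-1/w_p(s))$. The entrywise minimum of $M(p)$ and $M(p_c)$ therefore tends to $M(p_c)$, and it has spectral radius less than 1. By (C), $\rho(M(p_c))\le1$. Finally, (C) shows that 1 is an eigenvalue of $M(p_c)$, whereas it is not one for $p<p_c$. □

REMARK 4.2. If $w$ is finite at $p_c$, as it is for finite pieces, the same proof applies to $L$ in place of $M$. Up to the choice of index set, $L$ is the matrix used in [12].

4.3. *The case of finite pieces.* If $k$ is a child of $j$, then some edge of $U_k$ meets $B_k\subset V(P_j)$, because $\mathcal G$ is connected. So $j$ has finitely many children.

The input of the algorithm lists the model pieces with their border sets and, for each child $k$ of a model, the bijection $\varphi_k:B_k\to B_{\gamma(k)}$. The live conditions can be read off from this input. To find the vertices of each $P_j$ that lie on an edge of $U_j$, mark the endpoints of the edges of the model pieces. Then pull marks back along these bijections until nothing changes.

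Let $\pi_i$ be the partition of $B_i$ given by open paths in $U_i$. Let $x(p)=(x_j(p))_{j\in J}$ be the tuple of laws of the $\pi_j$. As in Lemma 3.1, we may replace $U_k$, for any child $k$ of $j$, by the links of $\pi_k$ without changing the connections in the rest of the graph.

Thus $\pi_j$, the conditions $s_k$ and the number $X_0(s)$ are explicit functions of the states of the edges of $P_j$ and of the children's partitions $\pi_k$. These variables are independent, and $\varphi_k(\pi_k)$ has law $x_{\gamma(k)}$. Summing over their finitely many values, we compute the entries of $L$ and $w$ as integer polynomials in $p$ and $x(p)$. In the same way we get
$$x(p)=\Psi_p(x(p)). \tag{4}$$
Here $\Psi_p(y)_j$ is the law of the resulting partition of $B_j$ when the children's partitions are independent with laws $y_{\gamma(k)}$. It is an explicit polynomial in $p$ and $y$.

For tuples of laws, write $y\preceq y'$ if $y_j(F)\le y'_j(F)$ for every $j$ and every family $F$ of partitions of $B_j$ that is closed under coarsening. This is a partial order, defined by finitely many linear inequalities.

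LEMMA 4.3. *Among tuples of laws, $x(p)$ is the least fixed point of $\Psi_p$.*

PROOF. Coarsening a child's partition coarsens the resulting partition of $B_j$. Changing the children's laws one at a time, we see that $\Psi_p$ preserves $\preceq$.

Let $y^0$ be the least tuple, concentrated on the partitions into singletons. By induction, $\Psi_p^n(y^0)_j$ is the law of the partition of $B_j$ given by open edges of depth less than $n$. Since paths are finite, $\Psi_p^n(y^0)\to x(p)$. Any fixed point $y$ satisfies $\Psi_p^n(y^0)\preceq\Psi_p^n(y)=y$, and so $x(p)\preceq y$. □

PROOF OF THEOREM 1.1(iii). Lemma 4.3 defines $x(p)$ by an explicit first-order formula. We therefore have such formulas for the entries of $M$, for $f=\det(I-M)$ and, by part (ii), for the number $p_c$.

Apply (B) to one of these formulas. The set it defines is the graph of a function or a single point, so it has empty interior. Hence at each of its points some nonzero polynomial in the quantifier-free description vanishes. The product of these polynomials is a nonzero polynomial over $\mathbb Q$ that vanishes on the whole set. So the entries of $M$ and the function $f$ are algebraic, and $p_c$ is an algebraic number, each with a computed equation and defining formula.

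It remains to place $f$ in a field, for which we use Kesten's analyticity argument [7]. For $0<p<p_c$, the union $S$ of the open clusters of $B_j$ in $U_j$ is an almost surely finite subgraph, and it determines $\pi_j$. So each coordinate of $x(p)$ is a sum, over finite subgraphs $S$, of terms $p^a(1-p)^b$ with $a+b\le d|V(S)|$. Replacing $p$ by a complex $z$ with $|z-p|<\varepsilon\min(p,1-p)$ multiplies the modulus of a term by at most $(1+\varepsilon)^{d|V(S)|}$. By (A), the sum converges uniformly in $z$ when $\varepsilon$ is small.

Thus $x$ is analytic on $(0,p_c)$, and so is $f$, because $w\ge1$. Consequently, some irreducible factor $R(p,t)$ of the equation for $f$ satisfies $R(p,f(p))=0$ throughout $(0,p_c)$. The algorithm finds it by factoring over $\mathbb Q$ and testing the factors with (B). It returns $K=\mathbb Q(p)[t]/(R)$, in which $t$ represents $f$, together with the formula that singles out this real branch. The coupling of Section 4.2 shows that $x$, and hence $f$, is left-continuous at $p_c$. By part (ii), $p_c$ is the least positive root of $f$. □

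**5. An example with infinite pieces.** The following example shows why individuals are allowed to wait. In the 3-regular tree, fix a ray $o=v_0,v_1,\dots$. Let $P_n$ consist of the edge $v_nv_{n+1}$ and the branches leaving the ray at $v_n$, and let $B_n=\{v_n\}$. This is a tree-like structure with models $0$ and $1$.

Apart from the root type there is a single type, and its entry in $L$ is $p$. The same holds for the matrix of [12], whose spectral radius therefore reaches 1 only at $p=1$, although $p_c=1/2$. That matrix does not detect percolation inside a piece, which the proof in [12] sets aside by keeping $p$ below the critical probabilities of the pieces.

The process of Definition 4.1 needs no such restriction. Here $w=1+p+\sum_{m\ge0}(2p)^m$, and the corresponding entry $1-(1-p)/w$ of $M$ first equals 1 at $p=1/2$.
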